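\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\def\tmu{\mu^{\times}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PQ{\mathbb{P}^1(\mathbb{Q})}
\def\PGL{\mathrm{PGL}_2(\mathbb{Q})}
\def\Prob{\mathbf{P}}
\def\Exp{\mathbf{E}}
\def\eps{\varepsilon}
\def\be{\mathbf{e}}
\def\bff{\mathbf{f}}
\def\bx{\mathbf{x}}
\def\bz{\mathbf{z}}

\begin{document}

\title[Joint spectrum of $p$-adic irrationality exponents]
{On the joint spectrum of the classical and multiplicative
irrationality exponents of $p$-adic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
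The irrationality exponent $\mu$ and the multiplicative irrationality
exponent $\tmu$ of an irrational $p$-adic number satisfy
$2 \le \mu \le \tmu \le 2\mu$. We prove that there is no other relation
between them, as was conjectured by Bugeaud and Schleischitz, and that
every admissible pair is attained on a set of Hausdorff dimension
$2/\tmu$. More generally, we determine all the possible simultaneous
values of $\mu(\xi)$ and of the exponents $\tmu(g\xi)$, where $g$ runs
through the rational M\"obius transformations, together with the Hausdorff
dimension of each level set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We fix a prime number $p$ once and for all. A fraction $x/y$ which is close
to a given nonzero real number has a numerator and a denominator of
comparable size. Closeness to a $p$-adic number puts no such constraint on
$x$ and $y$. There are therefore two natural ways to measure the quality of
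a $p$-adic rational approximation.

\begin{definition}\label{def1}
For $\xi$ in $\Q_p \setminus \Q$, let $\mu(\xi)$ be the least upper bound
of the exponents $\mu$ such that infinitely many pairs $(x,y)$ of nonzero
coprime integers satisfy
$$
|y\xi - x|_p \le \max\{|x|,|y|\}^{-\mu}.
$$
Define $\tmu(\xi)$ in the same way by means of the inequality
$$
|y\xi - x|_p \le |xy|^{-\mu/2}.
$$
These are the irrationality exponent and the multiplicative irrationality
exponent of $\xi$.
\end{definition}

The exponent $\tmu$ was introduced by Bugeaud and Schleischitz \cite{BuSc},
in connection with the Littlewood-type problems of \cite{EiKl,BaBu}. They do
not ask for $x$ and $y$ to be coprime, and they note that this has no effect
on either exponent. Minkowski's theorem and a comparison of $|xy|$ with
$\max\{|x|,|y|\}$ give
\begin{equation}\label{eq:ineq}
2 \le \mu(\xi) \le \tmu(\xi) \le 2\mu(\xi).
\end{equation}

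Taken separately, the two exponents are well understood. For every
$\nu \ge 2$, each of the sets $\{\mu = \nu\}$ and $\{\tmu = \nu\}$ has
Hausdorff dimension $2/\nu$; see \cite{Jar45} and \cite[Section 2]{BuSc}.
Their joint behaviour is known only in part. Lacunary Hensel expansions
realize the pairs $(d,2d)$ with $d \ge 2$, by \cite[Theorem 2.1]{BuSc}. The
best general result is \cite[Theorem 2.3]{BuSc}: a pair allowed by
\eqref{eq:ineq} is attained provided that
$$
\tmu > 5 + \sqrt{17} = 9.123\ldots
$$
Its proof starts from a number with a prescribed Schneider continued
fraction and replaces long blocks of its digits by zeros. Bugeaud and
Schleischitz conjectured, just after that theorem, that every pair allowed
by \eqref{eq:ineq} occurs.

We prove this conjecture and compute the Hausdorff dimension of all the
joint level sets. We deduce both facts from a stronger statement. The
exponent $\mu$ is constant on the orbit of $\xi$ under $\PGL$, whereas
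$\tmu$ need not be. We describe all the functions $g \mapsto \tmu(g\xi)$
which can occur for a given finite value of $\mu(\xi)$, and we measure the
set of $\xi$ realizing each of them.

\section{Numbers with prescribed exponents}\label{sec:2}

We write $\dim$ for the Hausdorff dimension in $\Q_p$, so that
$\dim \Z_p = 1$.

\begin{theorem}\label{th:joint}
Let $\mu$ and $\nu$ be real numbers with $2 \le \mu \le \nu \le 2\mu$. Then
$$
\dim \{\xi \in \Q_p \setminus \Q : \mu(\xi) = \mu, \ \tmu(\xi) = \nu\}
= \frac{2}{\nu}.
$$
In particular, this set is not empty.
\end{theorem}

Thus, once $\tmu$ is given, prescribing $\mu$ costs nothing in dimension.
For instance, the $p$-adic numbers with $\mu = 2$ and $\tmu = 4$ form a set
of dimension $1/2$.

The group $\PGL$ acts by M\"obius transformations on $\Q_p \setminus \Q$ and
on $\PQ = \Q \cup \{\infty\}$. Our main result is the following.

\begin{theorem}\label{th:main}
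Let $\mu \ge 2$ be a real number.

$(a)$ For every $\xi$ with $\mu(\xi) = \mu$, there is a function
$\lambda \colon \PQ \to [\mu, 2\mu]$ such that
\begin{equation}\label{eq:max}
\tmu(g\xi) = \max\{\lambda(g^{-1}0), \lambda(g^{-1}\infty)\},
\quad \hbox{for all $g$ in $\PGL$.}
\end{equation}

$(b)$ Conversely, let $\lambda \colon \PQ \to [\mu, 2\mu]$ be an arbitrary
function. The set of $\xi$ in $\Q_p \setminus \Q$ which satisfy
$\mu(\xi) = \mu$ and \eqref{eq:max} has Hausdorff dimension
$2/\sup \lambda$, and so has its intersection with $\Z_p$.
\end{theorem}

No regularity is required of $\lambda$. For translations, the theorem takes
a particularly simple form.

\begin{corollary}\label{cor:trans}
Let $f \colon \Q \to [2,+\infty)$ be a function. There exists an irrational
$p$-adic number $\xi$ such that
$$
\tmu(\xi - r) = f(r), \quad \hbox{for all $r$ in $\Q$,}
$$
if and only if $\sup f \le 2 \inf f$. In that case the set of these numbers,
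as well as its intersection with $\Z_p$, has Hausdorff dimension $2/\sup f$.
\end{corollary}

The proof goes as follows. In Section \ref{sec:3} we attach an exponent
$\lambda_r(\xi)$ to every point $r$ of $\PQ$. It rewards the fractions which
are close to $\xi$ in $\Q_p$ and, at the same time, close to $r$ on the real
projective line. This gives part $(a)$ and the upper bound in part $(b)$.
For the lower bound we follow Jarn\'\i k's classical scheme \cite{Jar31}, and
obtain $\xi$ as the limit of a very sparse sequence of fractions of
prescribed shape. The difficulty is to exclude all other good
approximations. The fractions of a given unbalanced shape are too few to be
equidistributed at the scale at which they approximate $\xi$, and the
Liouville inequality leaves room for competitors of a different shape. We
therefore choose the fractions at random. A competitor yields a nonzero
determinant divisible by a large power of $p$, and the standard divisor
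argument of Section \ref{sec:4} shows that this hardly happens more often
than chance predicts, whatever the two shapes are. The same count bounds the
probability that two independent outcomes of the construction are close to
each other, and this gives the dimension. The random number is defined and
studied in Section \ref{sec:5}, and the proofs are concluded in Section
\ref{sec:6}. Section \ref{sec:7} contains an application to continued
fractions and an open question.

All logarithms denoted by $\log$ are to the base $p$. For $\bz = (x,y)$ and
$\bz' = (x',y')$ in $\Z^2$, we put
$$
\|\bz\| = \max\{|x|,|y|\}, \quad \bz \wedge \bz' = xy' - x'y, \quad
v_\xi(\bz) = -\log |y\xi - x|_p.
$$
The vector $\bz$ is called primitive if $\gcd(x,y) = 1$.

\section{Exponents attached to the points of the projective line}
\label{sec:3}

For every $r$ in $\PQ$ we fix a primitive vector $\be_r = (a,b)$ with
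$r = a/b$, and a vector $\bff_r$ in $\Z^2$ with $\be_r \wedge \bff_r = 1$.
We set
$$
L_r(\bz) = \be_r \wedge \bz.
$$
Thus $|L_0(x,y)| = |x|$ and $|L_\infty(x,y)| = |y|$. The only primitive
vectors at which $L_r$ vanishes are $\pm \be_r$.

\begin{definition}\label{deflambda}
For $\xi$ in $\Q_p \setminus \Q$ and $r$ in $\PQ$, we put
$$
\lambda_r(\xi) = \limsup \frac{2\, v_\xi(\bz)}
{\log \bigl(\|\bz\| \, |L_r(\bz)|\bigr)},
$$
where $\bz$ runs through the primitive vectors and $\|\bz\|$ tends to
infinity.
\end{definition}

With the same convention, Definition \ref{def1} reads
$$
\mu(\xi) = \limsup \frac{v_\xi(\bz)}{\log \|\bz\|}, \quad
\tmu(\xi) = \limsup \frac{2\, v_\xi(\bz)}{\log |xy|}.
$$
Since $v_\xi$ is bounded from below on $\Z^2$, the vectors with
$v_\xi(\bz) \le 0$ play no part in these upper limits.

\begin{proposition}\label{prop:max}
Let $\xi$ be in $\Q_p \setminus \Q$. We have
$\mu(\xi) \le \lambda_r(\xi) \le 2\mu(\xi)$ for every $r$ in $\PQ$. If $g$ is
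in $\PGL$ and $r = g^{-1}0$, $s = g^{-1}\infty$, then
$$
\tmu(g\xi) = \max\{\lambda_r(\xi), \lambda_s(\xi)\}.
$$
\end{proposition}

\begin{proof}
The first assertion follows from the inequalities
$1 \le |L_r(\bz)| \le 2\|\be_r\| \, \|\bz\|$, valid for primitive
$\bz \ne \pm\be_r$.

Write $g\xi = (a\xi + b)/(c\xi + d)$ with integers $a,b,c,d$, and put
$\Delta = ad - bc$. For a primitive vector $\bz = (x,y)$, we have
$$
(ax + by, \, cx + dy) = h\bz',
$$
where $\bz' = (x',y')$ is primitive and $h$ is a positive divisor of
$\Delta$. The map $\bz \mapsto \bz'$ is a permutation of the primitive
vectors. The identity
$$
h\,(y' \cdot g\xi - x') = \frac{\Delta\,(y\xi - x)}{c\xi + d}
$$
shows that $v_{g\xi}(\bz') - v_\xi(\bz)$ is bounded. Moreover, up to factors
bounded from above and from below in terms of $g$, the quantities $|x'|$,
$|y'|$, $\|\bz'\|$ are equal to $|L_r(\bz)|$, $|L_s(\bz)|$, $\|\bz\|$,
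respectively. As $|x'y'| = \|\bz'\| \min\{|x'|,|y'|\}$, we get
$$
\log |x'y'| = \min\bigl\{ \log (\|\bz\|\,|L_r(\bz)|), \,
\log (\|\bz\|\,|L_s(\bz)|) \bigr\} + O(1).
$$
The second assertion follows, because the upper limit of the maximum of two
quantities is the maximum of their upper limits.
\end{proof}

The next statement is the usual covering argument.

\begin{proposition}\label{prop:upper}
For $r$ in $\PQ$ and $\nu \ge 2$, the set of $\xi$ with
$\lambda_r(\xi) \ge \nu$ has Hausdorff dimension at most $2/\nu$.
Consequently, for $g$ in $\PGL$, the same bound holds for the set of $\xi$
with $\tmu(g\xi) \ge \nu$.
\end{proposition}

\begin{proof}
It is enough to consider the numbers $\xi$ with $|\xi|_p \le R$, for a given
$R \ge 1$. Let $0 < \nu' < \nu$ and $t > 2/\nu'$. If
$\lambda_r(\xi) \ge \nu$, then infinitely many primitive vectors
$\bz = (x,y)$ satisfy
$$
|y\xi - x|_p \le \bigl(\|\bz\|\,|L_r(\bz)|\bigr)^{-\nu'/2} < 1.
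$$
For such a vector we have $|y|_p \ge 1/R$. Indeed, if $p$ divides $y$, then
$|y\xi|_p = |x|_p = 1$. So $\xi$ lies in the ball of centre $x/y$ and radius
$R\,(\|\bz\|\,|L_r(\bz)|)^{-\nu'/2}$. Write $\bz = a\be_r + b\bff_r$. Then
$L_r(\bz) = b$, and $\|\bz\|/(1+|a|)$ is bounded from below by a positive
constant depending only on $r$. The series
$$
\sum_{a \in \Z} \, \sum_{b \ne 0} \bigl((1+|a|)\,|b|\bigr)^{-\nu' t/2}
$$
converges, hence so does the sum of the $t$-th powers of the radii of these
balls. The dimension is therefore at most $t$. The last assertion follows
from Proposition \ref{prop:max}.
\end{proof}

\section{Use of the divisor bound}\label{sec:4}

For $X \ge 1$, let $\tau(X)$ be the largest number of positive divisors of a
positive integer not exceeding $X$. It is classical
\cite[Theorem 315]{HaWr} that
\begin{equation}\label{eq:div}
\log \tau(X) = o(\log X), \quad \hbox{as $X \to +\infty$.}
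\end{equation}
What matters in the first estimate below is that it holds for boxes of any
shape and for moduli of any size, with no additional term.

\begin{lemma}\label{lem:count}
Let $r$ and $s$ be distinct points of $\PQ$, and let $q$ be a positive
integer. Let $A_1, A_2, A_3, A_4$ be real numbers at least equal to $1$, and
let $\Pi$ be their product. Consider the pairs $(\bx,\bz)$ of vectors of
$\Z^2$ with
$$
|L_r(\bx)| \le A_1, \quad |L_s(\bz)| \le A_2, \quad
|L_s(\bx)| \le A_3, \quad |L_r(\bz)| \le A_4.
$$

$(i)$ At most $100\,\Pi\,\tau(\Pi)/q$ of them are such that $\bx \wedge \bz$
is a nonzero multiple of $q$.

$(ii)$ At most $8\sqrt{\Pi}\,\tau(\Pi)$ of them are such that
$\bx \wedge \bz = 0$ while none of $L_r(\bx)$, $L_s(\bz)$, $L_s(\bx)$,
$L_r(\bz)$ vanishes.
\end{lemma}

\begin{proof}
The pair $(\bx,\bz)$ is determined by the four integers
$$
w_1 = L_r(\bx), \quad w_2 = L_s(\bz), \quad w_3 = L_s(\bx), \quad
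w_4 = L_r(\bz),
$$
and these satisfy
$$
w_1 w_2 - w_3 w_4 = (\be_r \wedge \be_s)\,(\bx \wedge \bz),
$$
where $\be_r \wedge \be_s$ is a nonzero integer. We count the quadruples
with $|w_i| \le A_i$. By symmetry, we may assume that
$A_1 A_2 \ge A_3 A_4$.

In case $(i)$, the integer $w_1 w_2 - w_3 w_4$ is a nonzero multiple of $q$
of absolute value at most $2A_1A_2$, so it takes at most $4A_1A_2/q$ values.
There are at most $9A_3A_4$ pairs $(w_3,w_4)$. These data determine
$w_1 w_2$, which has at most $2\tau(\Pi)$ factorizations if it is nonzero.
This accounts for at most $72\,\Pi\,\tau(\Pi)/q$ quadruples. If
$w_1 w_2 = 0$, there are at most $5A_1A_2$ pairs $(w_1,w_2)$, and $w_3 w_4$
is one of at most $2A_3A_4/q$ nonzero multiples of $q$. This accounts for at
most $20\,\Pi\,\tau(\Pi)/q$ further quadruples.

In case $(ii)$, there are at most $4A_3A_4 \le 4\sqrt{\Pi}$ pairs
$(w_3,w_4)$, and each of them leaves at most $2\tau(\Pi)$ pairs $(w_1,w_2)$.
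\end{proof}

\section{A random $p$-adic number}\label{sec:5}

In this section we fix $\mu \ge 2$ and $\lambda \colon \PQ \to [\mu,2\mu]$.
We put
$$
\kappa(r) = \frac{2\mu}{\lambda(r)} - 1 \in [0,1], \quad
\sigma = \frac{2}{\sup\lambda} = \inf_r \frac{1 + \kappa(r)}{\mu} \in (0,1].
$$
Let $(r_j)_{j \ge 1}$ be a sequence in which every point of $\PQ$ occurs
infinitely often. We abbreviate $\be_{r_j}$ and $\bff_{r_j}$ to $\be_{(j)}$
and $\bff_{(j)}$, and we choose real numbers $\kappa_j$ with
$$
0 < \kappa_j < 1, \quad |\kappa_j - \kappa(r_j)| \le 1/j.
$$

We first define the scales, which are not random. Set $n_0 = 1$. Assuming
that $n_{j-1}$ is known, put
$$
N_j = p^{n_{j-1}} \, \|\be_{(j)}\| \, \|\bff_{(j)}\|, \quad
C_j = 10 j^2 N_j,
$$
and take an integer $k_j$ so large that the integers
$\ell_j = \lceil \kappa_j k_j \rceil$ and $n_j = \lceil \mu k_j \rceil$
satisfy
\begin{equation}\label{eq:scales}
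j \log C_j \le \min\{\ell_j, \, k_j - \ell_j\}, \quad
j \log \tau(p^{8 n_j}) \le \ell_j.
\end{equation}
This is possible by \eqref{eq:div}, since $0 < \kappa_j < 1$. Note that
\begin{equation}\label{eq:order}
j\, n_{j-1} < \ell_j < k_j < n_j, \quad j \ge 1.
\end{equation}

Let $a_1, b_1, a_2, b_2, \ldots$ be independent random integers, with $a_j$
uniformly distributed in $[p^{k_j}, 2p^{k_j})$ and $b_j$ uniformly
distributed in $[p^{\ell_j}, 2p^{\ell_j})$. We refer to the choice of
$(a_j,b_j)$ as step $j$. Starting from $c_0 = 0$, we define
\begin{equation}\label{eq:defx}
\bx_j = (x_j,y_j) = (c_{j-1},1)
+ p^{n_{j-1}} \bigl(a_j \be_{(j)} + b_j \bff_{(j)}\bigr).
\end{equation}
Since $y_j \equiv 1 \pmod p$, there is a unique integer $c_j$ such that
$$
0 \le c_j < p^{n_j}, \quad c_j y_j \equiv x_j \pmod{p^{n_j}}.
$$
We have $c_j \equiv c_{j-1} \pmod{p^{n_{j-1}}}$. Thus $(c_j)_{j \ge 0}$
converges to a random element $\xi$ of $\Z_p$, which is congruent to
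$x_j/y_j$ modulo $p^{n_j}$. For $\bz$ in $\Z^2$ and $0 \le m \le n_j$, it
follows that
\begin{equation}\label{eq:wedge}
v_\xi(\bz) \ge m \quad \Longleftrightarrow \quad
p^m \hbox{ divides } \bx_j \wedge \bz.
\end{equation}

The shape of $\bx_j$ does not depend on the random choices.

\begin{lemma}\label{lem:size}
For every $j \ge 1$ we have
\begin{equation}\label{eq:size1}
p^{\ell_j} \le |L_{r_j}(\bx_j)| \le C_j\, p^{\ell_j}, \quad
p^{k_j} \le \|\bx_j\| \le C_j\, p^{k_j}.
\end{equation}
If $s \ne r_j$ and $\|\be_s\| \le j^2$, then
\begin{equation}\label{eq:size2}
p^{k_j} \le |L_s(\bx_j)| \le C_j\, p^{k_j}.
\end{equation}
\end{lemma}

\begin{proof}
The vector $(c_{j-1},1)$ has norm at most $p^{n_{j-1}}$. Hence
$L_{r_j}(\bx_j)$ differs from $p^{n_{j-1}} b_j$ by at most $2N_j$, and
$2N_j \le p^{\ell_j}$ by \eqref{eq:scales}. Since $p^{n_{j-1}} \ge 2$, this
gives the first estimate in \eqref{eq:size1}.

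Let $s$ be as in the statement. We have $\|\bx_j\| \le 5N_j p^{k_j}$, whence
the upper bound in \eqref{eq:size2}. Furthermore, $L_s(\bx_j)$ differs from
$p^{n_{j-1}} a_j \, (\be_s \wedge \be_{(j)})$, whose absolute value is at
least $2p^{k_j}$, by at most
$$
2\|\be_s\| \cdot 3N_j\, p^{\ell_j} \le C_j\, p^{\ell_j} \le p^{k_j}.
$$
This proves \eqref{eq:size2}. Taking for $s$ one of the points $0, \infty$
which differs from $r_j$, we get the lower bound for $\|\bx_j\|$.
\end{proof}

Between the positions $n_j$ and $\ell_{j+1}$, the digits of $\xi$ are
uniformly distributed.

\begin{lemma}\label{lem:unif}
Let $j \ge 1$ and $n_j \le m \le \ell_{j+1}$. Conditionally on the first $j$
steps, the class of $\xi$ modulo $p^m$ is uniformly distributed among the
$p^{m - n_j}$ classes which reduce to $c_j$ modulo $p^{n_j}$.
\end{lemma}

\begin{proof}
The pair $(a_{j+1}, b_{j+1})$ is uniformly distributed modulo
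$p^{\ell_{j+1}}$, and $(\be_{(j+1)}, \bff_{(j+1)})$ is a basis of $\Z^2$. By
\eqref{eq:defx}, the class of $\bx_{j+1}$ modulo $p^m$ is thus uniformly
distributed among the classes which reduce to $(c_j,1)$ modulo $p^{n_j}$.
For each value of $y_{j+1}$ modulo $p^m$, division by $y_{j+1}$ permutes the
possible classes of $x_{j+1}$. We conclude by using that $\xi$ is congruent
to $x_{j+1}/y_{j+1}$ modulo $p^m$.
\end{proof}

We now show that the law of $\xi$ is spread out.

\begin{proposition}\label{prop:dim}
The number $\xi$ is almost surely irrational. Every Borel subset of $\Z_p$
which contains $\xi$ with probability one has Hausdorff dimension at least
$\sigma$.
\end{proposition}

\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, built from vectors $\bx'_j$, and
let $\gamma_m$ be the probability that $\xi \equiv \xi' \pmod{p^m}$. We claim
that
\begin{equation}\label{eq:coll}
\gamma_m \le p^{-\sigma m + o(m)}, \quad \hbox{as $m \to +\infty$.}
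\end{equation}

Assume first that $\ell_j \le m \le n_j$, and condition on the first $j-1$
steps of both constructions. The pair $(\bx_j,\bx'_j)$ is then uniformly
distributed on a set with $p^{2(k_j + \ell_j)}$ elements, and
$\xi \equiv \xi' \pmod{p^m}$ holds if and only if $p^m$ divides
$\bx_j \wedge \bx'_j$. We apply both parts of Lemma \ref{lem:count} with
$q = p^m$, with $r = r_j$, and with $s$ in $\{0,\infty\}$ different from
$r_j$. By Lemma \ref{lem:size}, none of the four linear forms vanishes, and
we can take
$$
\Pi = C_j^4\, p^{2(k_j + \ell_j)} \le p^{8 n_j}.
$$
We obtain
$$
\gamma_m \le 100\, C_j^4\, \tau(p^{8n_j})
\bigl(p^{-m} + p^{-k_j - \ell_j}\bigr).
$$
By \eqref{eq:scales}, we have $C_j^4\,\tau(p^{8n_j}) \le p^{5m/j}$. Moreover,
$\sigma \le 1$ and
$$
k_j + \ell_j \ge (\sigma\mu - 1/j)\,k_j = (\sigma - o(1))\, n_j.
$$
Since $m \le n_j$, this proves \eqref{eq:coll} in the present range. If
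$n_j < m < \ell_{j+1}$, Lemma \ref{lem:unif} gives
$\gamma_m = p^{n_j - m}\gamma_{n_j}$, and \eqref{eq:coll} follows, again
because $\sigma \le 1$.

Let $\rho$ be the law of $\xi$. As $\gamma_m$ tends to $0$, the measure
$\rho$ has no atoms, and $\xi$ is almost surely irrational. Let
$0 < t < \sigma$. By \eqref{eq:coll},
$$
\int \sum_{m \ge 0} p^{tm} \rho(\zeta + p^m \Z_p) \, d\rho(\zeta)
= \sum_{m \ge 0} p^{tm} \gamma_m < +\infty.
$$
Therefore a Borel set $E$ with $\rho(E) = 1$ has a subset $F$ of positive
measure on which the integrand is at most some constant $K$. Every ball of
radius $p^{-m}$ which meets $F$ has measure at most $Kp^{-tm}$. For any
covering of $F$ by balls of $\Z_p$, the sum of the $t$-th powers of the
radii is thus at least $\rho(F)/K$. This gives $\dim E \ge t$.
\end{proof}

We say that a primitive vector is {\it planted} if it is proportional to one
of the $\bx_j$. The next proposition is the heart of the proof. It says that
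the other vectors approximate $\xi$ no better than they would approximate a
generic $p$-adic number.

\begin{proposition}\label{prop:others}
Almost surely, for every $s$ in $\PQ$ and every $\eps$ in $(0,1)$, all but
finitely many of the primitive vectors $\bz$ which are not planted satisfy
\begin{equation}\label{eq:others}
(1 - \eps)\, v_\xi(\bz) < \log\bigl(\|\bz\|\,|L_s(\bz)|\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By countability, we may fix $s$ and $\eps$. For real numbers $A, B \ge 1$,
let $\mathcal R(A,B)$ be the set of primitive vectors $\bz$ with
$\|\bz\| \le A$ and $|L_s(\bz)| \le B$. Let $Z(m,A,B)$ be the number of
elements $\bz$ of $\mathcal R(A,B)$ which are not planted and satisfy
$v_\xi(\bz) \ge m$. We claim that, as $m$ tends to infinity,
\begin{equation}\label{eq:first}
\Exp\, Z(m,A,B) \le AB\, p^{-m + o(m)},
\end{equation}
uniformly for $AB \le p^m$.

Define $j$ by $\ell_j \le m < \ell_{j+1}$, and assume that $m$ is so large
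that $j^2 \ge \|\be_s\|$. Put $h = \min\{m, n_j\}$. Let $Y$ be the number of
elements $\bz$ of $\mathcal R(A,B)$ such that $\bx_j \wedge \bz$ is a nonzero
multiple of $p^h$. It depends only on the first $j$ steps. By
\eqref{eq:wedge}, every vector counted by $Z(m,A,B)$ is counted by $Y$. We
check that
\begin{equation}\label{eq:ZY}
\Exp\, Z(m,A,B) \le p^{h-m}\, \Exp\, Y.
\end{equation}
This is clear if $m \le n_j$. If $m > n_j$, condition on the first $j$ steps
and let $\bz = (x,y)$ be counted by $Y$. Since $\bz$ is primitive and
$v_\xi(\bz) \ge 1$, the integer $y$ is prime to $p$. The condition
$v_\xi(\bz) \ge m$ thus prescribes the class of $\xi$ modulo $p^m$. By Lemma
\ref{lem:unif}, it has conditional probability at most $p^{n_j - m}$. This
proves \eqref{eq:ZY}.

To bound $\Exp\,Y$, put $r = r_j$. If $s \ne r$, put $s' = s$. Otherwise,
let $s'$ be one of the points $0,\infty$ which differs from $r$. In both
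cases, $s$ is one of the two distinct points $r, s'$. By Lemma
\ref{lem:size},
$$
|L_r(\bx_j)| \le C_j\, p^{\ell_j}, \quad |L_{s'}(\bx_j)| \le C_j\, p^{k_j}.
$$
On $\mathcal R(A,B)$, one of the forms $L_r, L_{s'}$, namely $L_s$, is
bounded in absolute value by $B$, and the other one by
$2\|\be_r\| A \le C_j A$. Conditionally on the first $j-1$ steps, $\bx_j$ is
uniformly distributed on a set with $p^{k_j + \ell_j}$ elements. We apply
Lemma \ref{lem:count}\,$(i)$ to the points $r, s'$, with $q = p^h$ and
$$
\Pi = C_j^3\, p^{k_j + \ell_j} AB \le p^{5 n_j + m},
$$
and get
$$
\Exp\, Y \le 100\, C_j^3\, \tau(p^{5n_j + m})\, AB\, p^{-h}.
$$
By \eqref{eq:scales}, we have $C_j \le p^{m/j}$. The factor
$\tau(p^{5n_j + m})$ is at most $p^{m/j}$ if $m \le n_j$, again by
\eqref{eq:scales}. If $m > n_j$, it is at most $\tau(p^{6m})$, which is
$p^{o(m)}$ by \eqref{eq:div}. Together with \eqref{eq:ZY}, this establishes
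\eqref{eq:first}.

Now suppose that a primitive vector $\bz \ne \pm\be_s$ is not planted and
violates \eqref{eq:others}, and put $m = v_\xi(\bz)$. This is an integer,
since we may assume that $\xi$ is irrational. Let $A$ and $B$ be the smallest
powers of $p$ with $A \ge \|\bz\|$ and $B \ge |L_s(\bz)|$. Then
$$
AB \le p^{(1-\eps)m + 2} \quad \hbox{and} \quad Z(m,A,B) \ge 1.
$$
If $m \ge 2/\eps$, we have $AB \le p^m$, and there are at most $(m+1)^2$
possible pairs $(A,B)$. By \eqref{eq:first}, the probability that a given
$m$ arises in this way is at most $p^{-\eps m + o(m)}$. By the
Borel--Cantelli lemma, almost surely only finitely many $m$ arise. Each of
them comes from finitely many vectors, as $\|\bz\| \le p^m$.
\end{proof}

It remains to make sure that the planted vectors are not better than they
were meant to be.

\begin{lemma}\label{lem:planted}
Almost surely, every sufficiently large $j$ satisfies
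$$
n_j \le v_\xi(\bx_j) < n_j + j \quad \hbox{and} \quad \gcd(x_j,y_j) \le j^2.
$$
\end{lemma}

\begin{proof}
The inequality $v_\xi(\bx_j) \ge n_j$ always holds, by \eqref{eq:wedge}. We
have $n_j + j \le \ell_{j+1}$ by \eqref{eq:order}. Lemma \ref{lem:unif} then
shows that $v_\xi(\bx_j) \ge n_j + j$ has probability $p^{-j}$.

A positive common divisor $d$ of $x_j$ and $y_j$ is prime to $p$ and divides
$L_{r_j}(\bx_j)$. By \eqref{eq:size1} and \eqref{eq:scales}, it satisfies
$d \le \min\{p^{k_j}, p^{2\ell_j}\}$. Fix such an integer $d$ and condition
on the first $j-1$ steps. By \eqref{eq:defx}, the congruence
$\bx_j \equiv (0,0) \pmod d$ determines $a_j$ and $b_j$ modulo $d$. Its
probability is therefore at most
$$
\Bigl(\frac1d + p^{-k_j}\Bigr)\Bigl(\frac1d + p^{-\ell_j}\Bigr)
\le \frac{2}{d^2} + \frac{2}{d\,p^{\ell_j}}.
$$
Summing over $j^2 < d \le p^{2\ell_j}$, we get
$$
\Prob\bigl(\gcd(x_j,y_j) > j^2\bigr)
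\le \frac{2}{j^2} + \frac{4\,\ell_j \ln p}{p^{\ell_j}}.
$$
Both bounds are summable over $j$, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:6}

Part $(a)$ follows from Proposition \ref{prop:max}, with
$\lambda(r) = \lambda_r(\xi)$.

Let $E$ be the set defined in part $(b)$. It is a Borel set, since our
exponents are upper limits of sequences of continuous functions on
$\Q_p \setminus \Q$. Given $r$ in $\PQ$, choose $g$ with $g^{-1}0 = r$. Every
$\xi$ in $E$ satisfies $\tmu(g\xi) \ge \lambda(r)$, so Proposition
\ref{prop:upper} gives $\dim E \le 2/\lambda(r)$. As $r$ is arbitrary, we get
$\dim E \le 2/\sup\lambda$.

By Propositions \ref{prop:max} and \ref{prop:dim}, the inequality
$\dim (E \cap \Z_p) \ge 2/\sup\lambda$ is a consequence of the following
statement.

\begin{proposition}\label{prop:final}
The random number $\xi$ of Section \ref{sec:5} almost surely satisfies
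$\mu(\xi) = \mu$ and $\lambda_s(\xi) = \lambda(s)$ for every $s$ in $\PQ$.
\end{proposition}

\begin{proof}
We consider an outcome for which $\xi$ is irrational and the conclusions of
Proposition \ref{prop:others} and Lemma \ref{lem:planted} hold. We compute
separately the contributions to $\mu(\xi)$ and $\lambda_s(\xi)$ of the
planted vectors and of the other ones.

By \eqref{eq:others}, the upper limit defining $\lambda_s(\xi)$, restricted
to the vectors which are not planted, is at most $2$. The same is true of
the upper limit defining $\mu(\xi)$, as we see by taking $s = \infty$ in
\eqref{eq:others} and using $|L_\infty(\bz)| \le \|\bz\|$.

The planted vectors are the $\pm\bz_j$, where
$\bz_j = \bx_j/\gcd(x_j,y_j)$. Since $y_j$ is prime to $p$, we have
$v_\xi(\bz_j) = v_\xi(\bx_j)$. By \eqref{eq:scales} and \eqref{eq:order},
both $\log C_j$ and $j$ are $o(k_j)$. Lemmas \ref{lem:size} and
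\ref{lem:planted} then give, as $j$ tends to infinity,
$$
v_\xi(\bz_j) = (\mu + o(1))\,k_j, \quad \log\|\bz_j\| = (1 + o(1))\,k_j,
$$
and, for fixed $s$,
$$
\log |L_s(\bz_j)| =
\begin{cases}
(\kappa(s) + o(1))\,k_j, & \hbox{if $r_j = s$,}\\
(1 + o(1))\,k_j, & \hbox{if $r_j \ne s$.}
\end{cases}
$$
Each of the two cases occurs for infinitely many $j$. We conclude that
$$
\mu(\xi) = \mu \quad \hbox{and} \quad
\lambda_s(\xi) = \max\Bigl\{\frac{2\mu}{1 + \kappa(s)}, \, \mu\Bigr\}
= \lambda(s),
$$
since $2 \le \mu \le \lambda(s)$.
\end{proof}

The proof of Theorem \ref{th:main} is complete.

\begin{proof}[Proof of Theorem \ref{th:joint}]
The lower bound is Theorem \ref{th:main}\,$(b)$ for the constant function
$\lambda = \nu$. The upper bound is Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
By Proposition \ref{prop:max}, all the exponents $\tmu(\xi - r)$ lie between
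$\mu(\xi)$ and $2\mu(\xi)$, so the condition is necessary. If it holds, put
$\mu = \inf f$, $\lambda(\infty) = \mu$, and $\lambda(r) = f(r)$ for $r$ in
$\Q$. For the translation $g\xi = \xi - r$, the right-hand side of
\eqref{eq:max} is $f(r)$. Theorem \ref{th:main}\,$(b)$ gives the lower bound
for the dimension, and Proposition \ref{prop:upper} gives the upper bound.
\end{proof}

\section{Additional remarks}\label{sec:7}

Our results can be read on the continued fractions of some rational numbers.
For an irrational $\xi$ in $\Z_p$ and $m \ge 1$, let $\xi_m$ be the integer
in $[0,p^m)$ congruent to $\xi$ modulo $p^m$. For $m$ large, let $M_m$ be the
largest partial quotient of $\xi_m/p^m$, and put
$$
\eta(\xi) = \limsup_{m \to +\infty} \frac{\log M_m}{m}.
$$
Bugeaud \cite[Theorem 3.4]{Bu21} proved that
$\tmu(\xi) = 2/(1 - \eta(\xi))$, and he observed that these exponents may
change when $\xi$ is replaced by $\xi + 1$. For large $m$, this replacement
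moves $\xi_m/p^m$ by $p^{-m}$ only. We can say exactly how large its effect
may be.

\begin{corollary}\label{cor:eta}
Let $\eta$ and $\eta'$ be in $[0,1)$. There is an irrational $\xi$ in $\Z_p$
with $\eta(\xi) = \eta$ and $\eta(\xi + 1) = \eta'$ if and only if
$$
\frac12 \le \frac{1 - \eta}{1 - \eta'} \le 2.
$$
These numbers then form a set of Hausdorff dimension
$1 - \max\{\eta,\eta'\}$.
\end{corollary}

\begin{proof}
The condition is necessary, because $\tmu(\xi)$ and $\tmu(\xi+1)$ both lie
between $\mu(\xi)$ and $2\mu(\xi)$. If it holds, apply Corollary
\ref{cor:trans} with $f(0) = 2/(1-\eta)$ and $f(r) = 2/(1-\eta')$ for
$r \ne 0$. This gives the lower bound for the dimension. The upper bound is
Proposition \ref{prop:upper}.
\end{proof}

Our numbers are obtained by a random construction, so we do not provide the
explicit examples asked for in \cite[Problem 2.4]{BuSc}. Also, the divisor
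bound loses a factor $p^{o(m)}$ in \eqref{eq:first}. This is invisible at the
level of exponents, but it prevents us from replacing the condition
$\mu(\xi) = 2$ by bad approximability. We leave this as an open question.

\begin{problem}
Let $\nu$ be a real number with $2 < \nu \le 4$. Does the set of $p$-adic
numbers $\xi$ such that $\tmu(\xi) = \nu$ and
$$
\inf_{(x,y) \in \Z^2 \setminus \{(0,0)\}}
\max\{|x|,|y|\}^2 \cdot |y\xi - x|_p > 0
$$
have Hausdorff dimension $2/\nu$?
\end{problem}

\end{document}
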